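\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\wap}{\mathscr{WAP}}
\newcommand{\luc}{\mathscr{LUC}}
\newcommand{\uc}{\mathscr{UC}}
\newcommand{\ap}{\mathscr{AP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
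\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{$\wap$-interpolation sets in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{weakly almost periodic functions, approximable interpolation sets, translation-compact sets, Mautner phenomenon, Sidon sets}
\subjclass[2020]{Primary 43A46; Secondary 22D15, 22E15, 43A60, 54H11}

\begin{abstract}
We characterize the approximable $\wap(G)$-interpolation sets of an arbitrary locally compact group $G$, removing all the standing hypotheses from a theorem of Filali and Galindo. We show that approximability is automatic for $E$-sets when $G$ has character less than $\cc$, and that this bound is optimal. In particular, the $\wap$-interpolation sets of a discrete group are its translation-finite sets, which answers questions of Filali--Galindo and of Glasner. In Lie groups and in metrizable almost connected groups we describe all $\wap$-interpolation sets, approximable or not. We also show that Drury's union theorem fails in a locally finite group.
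\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subset $T$ of a group $G$ is an interpolation set for an algebra $\A(G)$ of functions when each bounded function on $T$ is the restriction of a member of $\A(G)$. Roughly speaking, $T$ is approximable when the extensions can be made to vanish away from $T$. Drury's theorem \cite{drury} says that, in a discrete Abelian group, interpolation sets for the Eberlein algebra are always approximable.

For the algebra $\wap(G)$ of weakly almost periodic functions, the known descriptions take approximability as a hypothesis. When $G$ is discrete, the approximable $\wap(G)$-interpolation sets are the translation-finite sets, by the work of Ruppert \cite{rup} and Chou \cite{C4}. Filali and Galindo \cite[Theorem 4.16]{FG} extended this to a locally compact $E$-group $G$ and a right uniformly discrete $E$-set $T$: such a set is an approximable $\wap(G)$-interpolation set if and only if $VT$ is translation-compact for some neighbourhood $V$ of the identity. (Translation-compactness is two-sided here; see the correction in \cite[Section 4]{FG2}, where the subject is developed further under the same $E$-hypotheses.) They asked whether $\wap(G)$-interpolation sets are always approximable, even for $G=\Z$ \cite[Question 2]{FG}. Glasner asked whether the $\wap$-interpolation sets of a discrete group form an ideal \cite[Section 3]{Gl}.

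In Section 3 we remove the hypotheses on $G$ and on $T$. \emph{A subset $T$ of any locally compact group is an approximable $\wap(G)$-interpolation set if and only if it is an $\luc(G)$-interpolation set, the inner automorphisms it defines are equicontinuous, and $VT$ is translation-compact for some $V$} (Theorem \ref{main1}). One half of the $E$-condition thus becomes part of the conclusion. The other half need not hold.

In Section 4 we remove approximability. If $G$ has a neighbourhood base at the identity of cardinality less than $\cc=2^{\aleph_0}$, then \emph{every $E$-set which is a $\wap(G)$-interpolation set is approximable} (Theorem \ref{main2}). Both questions above therefore have a positive answer in discrete groups, and the first one in all metrizable $SIN$-groups. The theorem fails for an Abelian group of character $\cc$, and it fails in the $ax+b$ group if only one half of the $E$-condition is assumed.

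Non-approximable $\wap(G)$-interpolation sets thus exist, and Section 5 determines them when $G$ is a Lie group, with any number of components, or more generally a metrizable pro-Lie group. \emph{Every $\wap(G)$-interpolation set splits into finitely many suitably separated pieces, each of which is, in some subquotient of $G$, a finite set or a set of the kind found by Filali and Galindo; and conversely} (Theorem \ref{main3}). The proof rests on the Mautner phenomenon, in the line of Veech \cite{V}, Moore \cite{M} and Adams \cite{Ad}.

Section 6 contains the examples that show these results to be sharp. One of them shows that Theorem \ref{main3} does not extend to all totally disconnected groups, where we have no description of the non-approximable sets. We also settle Question 1 of \cite{FG} there, by constructing two Sidon sets in a discrete group whose union is not Sidon.

\section{Preliminaries}

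Throughout, $G$ is a locally compact Hausdorff group with identity $e$. ``Neighbourhood'' means neighbourhood of $e$ unless another point is named, and $\chi(G)$ is the least cardinality of a neighbourhood base. Notation is that of \cite{FG}, and \cite{BJM} is our general reference.

The algebra $\luc(G)$ consists of the bounded functions $f$ such that $f(ug)-f(g)\to0$ as $u\to e$, uniformly in $g$. Those for which also $f(gu)-f(g)\to0$ uniformly form $\uc(G)$, and $\wap(G)\subseteq\uc(G)$. For $\A=\luc$ or $\wap$, we regard $G$ as a subset of the compactification $G^\A$, and use the same letter for a function in $\A(G)$ and its extension to $G^\A$. The action $G\times G^\A\to G^\A$ is jointly continuous, and multiplication in $G^\wap$ is separately continuous. By Grothendieck's criterion, a bounded continuous $f$ is in $\wap(G)$ if and only if $\lim_m\lim_nf(s_my_n)=\lim_n\lim_mf(s_my_n)$ for all sequences for which both limits exist.

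We fix a free ultrafilter $\omega$ on $\N$. In Sections 3 and 4, limits indexed by integers are taken along $\omega$.

\begin{definition}[\cite{FG}]
Let $T,X\subseteq G$ and $\A(G)\subseteq\ell_\infty(G)$.
\begin{enumerate}
\item $T$ is an \emph{$\A(G)$-interpolation set} if $\A(G)|_T=\ell_\infty(T)$. It is \emph{approximable} if, in addition, every neighbourhood $U$ contains open neighbourhoods $V_1,V_2$, with $\overline{V_1}\subseteq V_2$, such that for each $A\subseteq T$ some $h\in\A(G)$ equals $1$ on $V_1A$ and $0$ off $V_2A$.
\item $T$ is \emph{right $U$-uniformly discrete} if the sets $Ut$, $t\in T$, are pairwise disjoint. It is \emph{right uniformly discrete} if this holds for some neighbourhood $U$.
\item $X$ is \emph{right} (respectively, \emph{left}) \emph{translation-compact} if each non-relatively compact $L\subseteq G$ has a finite subset $F$ for which $\bigcap_{b\in F}b^{-1}X$ (respectively, $\bigcap_{b\in F}Xb^{-1}$) is relatively compact. It is \emph{translation-compact} if it is both. In discrete groups one says \emph{translation-finite}.
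\end{enumerate}
\end{definition}

Translation-compactness passes to subsets. It holds if $X$ is a \emph{$t$-set}, that is, if $gX\cap X$ and $Xg\cap X$ are relatively compact for all $g$ outside some compact set.

\begin{definition}
A set $T\subseteq G$ is \emph{equicontinuous} if for every neighbourhood $U$ there is a neighbourhood $W$ with $tW\subseteq Ut$ for all $t\in T$. It is \emph{biequicontinuous} if both $T$ and $T^{-1}$ are equicontinuous.
\end{definition}

The \emph{$E$-sets} of Chou \cite{C2} are the biequicontinuous sets that are not relatively compact, and an \emph{$E$-group} is a group containing one. In an $SIN$-group all sets are biequicontinuous. If $T$ is equicontinuous and $K$ is compact, then $KT$ is equicontinuous.

We shall use the following facts. The first two are Lemmas 4.3 and 4.8(i) of \cite{FG}, and the third is Urysohn's lemma for the right uniformity.

\begin{lemma}\label{known}
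\begin{enumerate}
\item A function in $\uc(G)$ that vanishes off a translation-compact set is in $\wap(G)$.
\item Right uniformly discrete sets are $\luc(G)$-interpolation sets.
\item For any $A\subseteq G$ and any neighbourhood $V$, some $h\in\luc(G)$ equals $1$ on $A$ and $0$ off $VA$.
\end{enumerate}
\end{lemma}

The next lemma is also well known.

\begin{lemma}\label{subquotient}
Let $H$ be an open subgroup of $G$ and $N$ a closed normal subgroup of $H$. Then $\wap(H/N)$ consists of the functions in $\wap(H)$ that are constant on the cosets of $N$, and the extension by zero of a function in $\wap(H)$ is in $\wap(G)$.
\end{lemma}

\begin{proof}
The first claim is immediate from Grothendieck's criterion. For the second, we may assume that each of the sequences of cosets $(s_m^{-1}H)$ and $(y_nH)$ is constant or injective. If both are constantly equal to $bH$, apply the criterion in $H$ to $(s_mb)$ and $(b^{-1}y_n)$. In every other case both iterated limits are $0$.
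\end{proof}

\section{Characterizing approximable $\wap(G)$-interpolation sets}

The first two lemmas adapt a construction of Ruppert \cite{rup}; compare \cite[Lemma 4.11]{FG}.

\begin{lemma}\label{half}
Suppose that $X\subseteq G$ is not translation-compact, and let $C$ be a compact set. There are sequences $(s_m)$ and $(y_n)$ in $G$ such that, either with $z_{mn}=s_my_n$ for all $m,n$, or with $z_{mn}=y_ns_m$ for all $m,n$, the following hold.
\begin{enumerate}
\item $z_{mn}\in X$ whenever $m\le n$.
\item If $m'\le n'$, then $z_{mn}\notin Cz_{m'n'}$ whenever $m>n$, and whenever $m\le n\ne n'$.
\item $s_ms_{m'}^{-1}\notin C$ and $s_{m'}^{-1}s_m\notin C$ whenever $m\ne m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ witness that $X$ is not right (respectively, left) translation-compact. We choose $s_1,y_1,s_2,y_2,\dots$ in this order, with $s_m\in L$ and with $y_n$ in $\bigcap_{m\le n}s_m^{-1}X$ (respectively, $\bigcap_{m\le n}Xs_m^{-1}$). This gives (i), and each choice is made in a set which is not relatively compact.

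In every instance of (ii) and (iii), the term chosen last occurs only once. Indeed, in (ii) with $m>n$ this term is $s_m$ if $m>n'$ and $y_{n'}$ otherwise, while in (ii) with $m\le n\ne n'$ it is $y_{\max(n,n')}$. So at each step there are only finitely many compact sets to avoid.
\end{proof}

\begin{lemma}\label{tc}
If $T$ is an approximable $\wap(G)$-interpolation set, then $KT$ is translation-compact for every compact $K\subseteq G$.
\end{lemma}

\begin{proof}
Suppose not. Fix a compact neighbourhood $U$, and apply Lemma \ref{half} with $X=KT$ and $C=KUK^{-1}$. For $m\le n$ write $z_{mn}=k_{mn}t_{mn}$ with $k_{mn}\in K$ and $t_{mn}\in T$. Put
\[A=\{t_{mn}:m\le n\}\quad\text{and}\quad k=\lim_m\lim_nk_{mn}\in K.\]
There are an open neighbourhood $V_1$ and $h\in\wap(G)$ equal to $1$ on $V_1A$ and $0$ off $UA$. For $\omega$-almost all $m$, we have $k^{-1}k_{mn}\in V_1$ for $\omega$-almost all $n$. Hence $\lim_m\lim_nh(k^{-1}z_{mn})=1$. If $m>n$, then $k^{-1}z_{mn}\notin UA$ by Lemma \ref{half}(ii), and so $\lim_n\lim_mh(k^{-1}z_{mn})=0$. This contradicts the separate continuity of multiplication in $G^\wap$.
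\end{proof}

The next argument is of the type used to show that a locally compact group with $\luc(G)=\uc(G)$ is an $SIN$-group, see \cite{Mi}.

\begin{lemma}\label{equi}
Every approximable $\wap(G)$-interpolation set $T$ is equicontinuous.
\end{lemma}

\begin{proof}
Given $A\subseteq T$ and a neighbourhood $U$, some $h\in\uc(G)$ equals $1$ on $A$ and $0$ off $UA$. Therefore
\begin{equation}\label{neutral}
AW\subseteq UA\quad\text{for some neighbourhood $W$, depending on $A$ and $U$.}
\end{equation}
Let $K$ be a compact symmetric neighbourhood and $T_0$ a maximal right $K$-uniformly discrete subset of $T$. As $T\subseteq K^2T_0$, it is enough to prove that $T_0$ is equicontinuous. Suppose that this fails for a neighbourhood $U$. We may take $U$ symmetric with $U^2\subseteq K$.

By \eqref{neutral}, there is a compact symmetric neighbourhood $W_1$ with $T_0W_1\subseteq UT_0$. Given $W_n\subseteq W_1$, choose $t_n\in T_0$ and $w_n\in W_n$ with $t_nw_n\notin Ut_n$. Then $t_nw_n\in Ut_n'$ for some $t_n'\in T_0\setminus\{t_n\}$. Choose a compact symmetric neighbourhood $W_{n+1}\subseteq W_n$ such that
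\[t_nW_{n+1}\subseteq Ut_n\quad\text{and}\quad t_n'W_{n+1}\subseteq Ut_n'.\]

The set $A=\{t_n:n\in\N\}$ contains no $t_j'$. Indeed, if $j<n$, then $t_j'w_n\in Ut_j'$, so $t_j'\neq t_n$. If $j>n$ and $t_j'=t_n$, then $t_j\in Ut_nw_j^{-1}\subseteq Kt_n$, which gives $t_j=t_n=t_j'$, a contradiction.

Now take $W$ as in \eqref{neutral} for $A$ and $U$. Let $w\in\bigcap_nW_n$ be a cluster point of $(w_n)$, and pick $n$ with $w_nw^{-1}\in W$. The point $t_nw_nw^{-1}$ lies both in $UA$ and in $Ut_n'W_{n+1}\subseteq Kt_n'$. This forces $t_n'\in A$, which is impossible.
\end{proof}

\begin{theorem}\label{main1}
Let $G$ be any locally compact group and let $T$ be any subset of $G$. The following statements are equivalent.
\begin{enumerate}
\item $T$ is an approximable $\wap(G)$-interpolation set.
\item $T$ is an equicontinuous $\luc(G)$-interpolation set, and $KT$ is translation-compact for every compact $K\subseteq G$.
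\item $T$ is an equicontinuous $\luc(G)$-interpolation set, and $VT$ is translation-compact for some neighbourhood $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{tc} and \ref{equi} give (i) $\Longrightarrow$ (ii), and (ii) $\Longrightarrow$ (iii) is trivial.

(iii) $\Longrightarrow$ (i). The idea is that of \cite[Lemma 4.8]{FG}. We may assume that $V$ is compact, so that $VT$ is equicontinuous. We claim that every $f\in\luc(G)$ vanishing off $VT$ is in $\wap(G)$. Given $\epsilon>0$, take a neighbourhood $U$ with $|f(ug)-f(g)|<\epsilon$ for all $u\in U$ and $g\in G$. Take a symmetric neighbourhood $W$ with $gW\subseteq Ug$ for all $g\in VT$. If $w\in W$ and one of $g$, $gw$ is in $VT$, then $|f(gw)-f(g)|<\epsilon$; otherwise both values are $0$. So $f\in\uc(G)$, and the claim follows from Lemma \ref{known}(i).

Given any neighbourhood $U$, choose open neighbourhoods with $V_1^2\subseteq V_2\subseteq U\cap V$. For $A\subseteq T$, Lemma \ref{known}(iii) gives $h_A\in\luc(G)$ equal to $1$ on $V_1A$ and $0$ off $V_2A$. By the claim, $h_A\in\wap(G)$. Finally, if $f\in\luc(G)$ extends a given bounded function on $T$, then so does $fh_T$, and $fh_T\in\wap(G)$ by the claim.
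\end{proof}

\section{When approximability is automatic}

We compare two facts on the fibres of maps from a Stone-\v Cech compactification into $G^\wap$.

\begin{lemma}\label{finite}
Suppose that $\chi(G)<\cc$, and let $\A=\luc$ or $\wap$. Let $I$ be a countable set, let $(t_i)_{i\in I}$ be distinct points of an $\A(G)$-interpolation set, and let $(k_i)_{i\in I}$ be points of a compact set $K$. Then the continuous extension $z\colon\beta I\to G^\A$ of $i\mapsto k_it_i$ has finite fibres.
\end{lemma}

\begin{proof}
Extend $(k_i)$ and $(t_i)$ to continuous maps $\kappa\colon\beta I\to K$ and $\tau\colon\beta I\to G^\A$. By joint continuity, $z(\pi)=\kappa(\pi)\tau(\pi)$. By the interpolation property, $\tau$ is injective. Hence $\kappa$ embeds each fibre of $z$ in $K$. An infinite closed subset of $\beta I$ contains a copy of $\beta\N$, whose weight is $\cc$ (see \cite[Section 3.6]{En}). But the weight of $K$ is at most $\max(\chi(G),\aleph_0)<\cc$.
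\end{proof}

As a first consequence, the conditions of Theorem \ref{main1} become purely combinatorial when $\chi(G)<\cc$. For metrizable groups the following is \cite[Theorem 4.9]{FG}.

\begin{proposition}\label{ud}
If $\chi(G)<\cc$, then every $\luc(G)$-interpolation set $T$ is right uniformly discrete.
\end{proposition}

\begin{proof}
Let $K$ be a compact symmetric neighbourhood. Suppose that the sets $T\cap Kg$, $g\in G$, do not have bounded finite size. We can then find $g_r\in G$ and pairwise distinct points $t_{rj}\in T\cap Kg_r$, indexed by $I=\{(r,j)\in\N^2:j<r\}$. Write $g_r=k_{rj}t_{rj}$ with $k_{rj}\in K$. The points $\lim_r(r,j)\in\beta I$, $j\in\N$, are distinct, and all have the image $\lim_rg_r$ in $G^\luc$. This contradicts Lemma \ref{finite}.

So the graph on $T$ that joins $s\ne t$ when $st^{-1}\in K$ has bounded degree, and it admits a proper colouring with finitely many integers. Extending the colouring to a function in $\luc(G)$, we get a neighbourhood $U$ such that $st^{-1}\notin U$ when $s$ and $t$ have different colours. Then $st^{-1}\notin U\cap K$ for all distinct $s,t\in T$.
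\end{proof}

\begin{lemma}\label{infinite}
Let $(s_m)$ and $(y_n)$ be sequences in $G$, and let $\Delta=\{(m,n)\in\N^2:m<n\}$. The continuous extension $z\colon\beta\Delta\to G^\wap$ of $(m,n)\mapsto s_my_n$ has an infinite fibre. The same is true for $(m,n)\mapsto y_ns_m$.
\end{lemma}

\begin{proof}
Fix an injection $\nu\colon\bigcup_r\N^r\to\N$. For $1\le j<r$, define a point of $\beta\Delta$ by
\[\pi_{rj}=\lim_{n_1}\cdots\lim_{n_j}\,\lim_m\,\lim_{n_{j+1}}\cdots\lim_{n_r}\,\bigl(m,\nu(n_1,\dots,n_r)\bigr).\]
This makes sense because the pair is in $\Delta$ for all but finitely many $n_r$. As an ultrafilter, $\pi_{rj}$ contains
\[\Delta_{rj}=\bigl\{(m,\nu(n_1,\dots,n_r))\in\Delta:\ n_1<\dots<n_j<m<n_{j+1}<\dots<n_r\bigr\},\]
and these sets are pairwise disjoint. The points $\pi_j=\lim_r\pi_{rj}$ are therefore distinct, since $\pi_j$ contains $\bigcup_{r>j}\Delta_{rj}$.

In $G^\wap$, put $\sigma=\lim_ms_m$ and $\eta_r=\lim_{n_1}\cdots\lim_{n_r}y_{\nu(n_1,\dots,n_r)}$. Separate continuity gives $z(\pi_{rj})=\sigma\eta_r$, whatever the value of $j$. Hence $z(\pi_j)=\sigma\lim_r\eta_r$ for every $j$. The other order is treated in the same way.
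\end{proof}

\begin{theorem}\label{main2}
Let $G$ be a locally compact group with $\chi(G)<\cc$, and let $T\subseteq G$ be biequicontinuous. The following statements are equivalent.
\begin{enumerate}
\item $T$ is a $\wap(G)$-interpolation set.
\item $T$ is an approximable $\wap(G)$-interpolation set.
\item $T$ is right uniformly discrete, and $VT$ is translation-compact for some neighbourhood $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main1} and Lemma \ref{known}(ii) give (iii) $\Longrightarrow$ (ii), and (ii) $\Longrightarrow$ (i) is trivial.

(i) $\Longrightarrow$ (iii). By Proposition \ref{ud}, $T$ is right uniformly discrete. Let $K$ be a compact symmetric neighbourhood and suppose that $KT$ is not translation-compact. Apply Lemma \ref{half} with $X=KT$ and $C=K^2$, and write $z_{mn}=k_{mn}t_{mn}$ for $m<n$, with $k_{mn}\in K$ and $t_{mn}\in T$.

Since $T^{-1}$ is equicontinuous, there is a neighbourhood $W$ with $t^{-1}Wt\subseteq K$ for all $t\in T$. Cover $K$ by finitely many sets $P$ with $P^{-1}P\subseteq W$. By Ramsey's theorem, after restricting both indices to an infinite subset of $\N$, we may assume that all the $k_{mn}$ lie in the same $P$.

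The points $t_{mn}$ are then distinct. Indeed, if $t_{mn}=t_{m'n'}=t$, then $z_{mn}\in Cz_{m'n'}$, so $n=n'$ by Lemma \ref{half}(ii). According to the order of the factors in $z_{mn}$, we now have
\[s_ms_{m'}^{-1}=k_{mn}k_{m'n}^{-1}\in C\quad\text{or}\quad s_{m'}^{-1}s_m=t^{-1}k_{m'n}^{-1}k_{mn}t\in C,\]
so $m=m'$ by Lemma \ref{half}(iii).

By Lemma \ref{finite}, the extension of $(m,n)\mapsto z_{mn}$ to $\beta\Delta$ has finite fibres in $G^\wap$. This contradicts Lemma \ref{infinite}.
\end{proof}

\begin{corollary}\label{discrete}
In a metrizable locally compact $SIN$-group, every $\wap(G)$-interpolation set is approximable. In a discrete group, the $\wap(G)$-interpolation sets are precisely the translation-finite sets, and they are closed under finite unions.
\end{corollary}

\begin{proof}
Only the last assertion needs a comment. If $f_i\in\wap(G)$ agrees with $f$ on $T_i$ for $i=1,2$, then $1_{T_1}f_1+(1-1_{T_1})f_2$ agrees with $f$ on $T_1\cup T_2$. This function is in $\wap(G)$ because $T_1$ is approximable.
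\end{proof}

Glasner \cite{Gl} also asked about unions for the subalgebra of functions that are constant on the components of $G^\wap$. That algebra contains $1_A$ for every translation-finite $A$. So it has the same interpolation sets as $\wap(G)$, and the answer is again positive.

\section{$\wap(G)$-interpolation sets in Lie groups}

We call $G$ \emph{pro-Lie} if each neighbourhood contains a compact normal subgroup whose quotient is a Lie group. All Lie groups are pro-Lie, and so are all almost connected locally compact groups, by the Gleason--Yamabe theorem.

\begin{definition}
Let $N$ be a closed subgroup of $G$ whose normalizer $H$ is open. A set $A\subseteq G$ is \emph{elementary modulo $N$} if it is contained in a coset $Ha$ and the map
\[q\colon Ha\to H/N,\qquad q(t)=ta^{-1}N,\]
sends $A$ injectively onto a biequicontinuous, right uniformly discrete set such that $Vq(A)$ is translation-compact for some neighbourhood $V$ in $H/N$.
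\end{definition}

So $q(A)$ is either finite or an $E$-set as in \cite[Theorem 4.16]{FG}. Subsets of elementary sets are elementary. If $G$ is connected, $N$ is simply a closed normal subgroup.

Let $L$ and $R$ be subgroups of $G$. A point $x\in G^\wap$ is \emph{$(L,R)$-fixed} if $lx=x=xr$ for all $l\in L$ and $r\in R$. A function $f$ on $G$ is \emph{$(L,R)$-invariant} if $f(lgr)=f(g)$ for all $l\in L$, $g\in G$ and $r\in R$.

\begin{lemma}\label{average}
\begin{enumerate}
\item For each $f\in\wap(G)$ there is an $(L,R)$-invariant $f^\natural\in\wap(G)$ that agrees with $f$ at every $(L,R)$-fixed point.
\item Let $(t_i)$ and $(t_i')$ be nets in $G$ converging to $(L,R)$-fixed points $x$ and $x'$. If $t_i'\in u_iLt_iRv_i$ with $u_i,v_i\to e$, then $x=x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed convex hull of the left translates of $f$ by $L$ is weakly compact. By the Ryll-Nardzewski fixed point theorem, it contains a left $L$-invariant function $f'$. In the same way, the closed convex hull of the right translates of $f'$ by $R$ contains a right $R$-invariant function $f^\natural$, which is still left $L$-invariant. None of these operations changes the value at an $(L,R)$-fixed point. This proves (i).

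For (ii), $f^\natural(t_i')-f^\natural(t_i)\to0$ because $f^\natural\in\uc(G)$. So $f(x)=f(x')$ for all $f\in\wap(G)$.
\end{proof}

The following is a version, for length functions, of part of Moore's theorem \cite{M} on unitary representations. The proof uses the polynomial behaviour of unipotent orbits, in the manner of Margulis.

\begin{lemma}\label{mautner}
Let $G$ be a connected Lie group with Lie algebra $\fg$. Let $\ell\colon G\to[0,\infty)$ be continuous, with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Let $\fm$ be the Lie algebra of the closed subgroup $M=\ell^{-1}(0)$. If $X\in\fm$ and $\ad X$ is nilpotent, then $\fm$ contains the ideal generated by $X$.
\end{lemma}

\begin{proof}
We may assume that $0\ne\fm\ne\fg$. Note that $\ell$ is $(M,M)$-invariant. If $b\in M$ and $\Ad(b^n)Y\to0$, then $\ell(\exp sY)=\ell(\exp s\Ad(b^n)Y)\to0$ for each $s\in\R$, so $Y\in\fm$. Applying this to $b$ and $b^{-1}$, we see that all the eigenvalues of $\Ad(b)$ on $\fg/\fm$ have modulus $1$. Hence
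\begin{equation}\label{det}
\bigl|\det(\Ad(b)|_\fm)\bigr|=|\det\Ad(b)|\qquad(b\in M).
\end{equation}

Fix a normed complement $\fv$ of $\fm$ in $\fg$, and $\rho>0$ such that $Y\mapsto(\exp Y)M$ is a chart of $G/M$ on the ball of radius $2\rho$ in $\fv$. Then
\[\delta=\min\{\ell(\exp Y):Y\in\fv,\ \|Y\|=\rho\}>0.\]
Take $g\in G$ with $2\ell(g)<\delta$ and put $X'=\Ad(g)X$. We have $\ell(\exp sX')\le2\ell(g)<\delta$ for all $s$. So the curve $(\exp sX')M$ never meets the image of the sphere of radius $\rho$, and we can write
\[\exp sX'=(\exp Y_s)\,b_s\quad\text{with}\quad Y_s\in\fv,\ \|Y_s\|<\rho,\ b_s\in M.\]
Since $\ad X'$ is nilpotent, $\det\Ad(\exp sX')=1$. By \eqref{det}, $\lambda_s=\det(\Ad(b_s)|_\fm)$ is then bounded in $s$. Let $w$ span the line $\bigwedge^d\fm$ in $\bigwedge^d\fg$, where $d=\dim\fm$. The curve
\[s\mapsto\Ad(\exp sX')w=\lambda_s\Ad(\exp Y_s)w\]
is polynomial and bounded, hence constant. Thus $X'$ normalizes $\fm$.

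Write $X'=Y+Z$ with $Y\in\fv$ and $Z\in\fm$. Computing in the normalizer of the identity component of $M$, modulo that component, we get $(\exp sX')M=(\exp sY)M$. So $\ell(\exp sY)<\delta$ for all $s$, which forces $Y=0$. We have shown that $\Ad(g)X\in\fm$ for all $g$ near $e$. By analyticity this holds for all $g\in G$, and the lemma follows.
\end{proof}

Now let $G$ be a Lie group with identity component $G_0$. Give its Lie algebra $\fg$ a Euclidean norm, and give quotients of $\fg$ the quotient norms. By a \emph{pair} $(L,R)$ we mean two closed connected normal subgroups of $G_0$; their Lie algebras are $\fl$ and $\fr$. A set $A\subseteq G$ is \emph{$(L,R)$-bounded} if $tRt^{-1}=L$ for all $t\in A$, and the isomorphisms $\fg/\fr\to\fg/\fl$ induced by $\Ad(t)$, $t\in A$, are uniformly bounded together with their inverses. Every set is $(G_0,G_0)$-bounded.

The next proposition plays for $\wap(G)$ the role that Adams' decay theorem \cite{Ad} plays for unitary representations of connected Lie groups.

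\begin{proposition}\label{local}
Let $G$ be a Lie group and $p$ an ultrafilter on $G$. Suppose that $p$ contains an $(L,R)$-bounded set $A_0$, and no $(L',R')$-bounded set with $\dim L'<\dim L$. Then there are members $A_0\supseteq A_1\supseteq A_2\supseteq\cdots$ of $p$ such that every point of $Z=\bigcap_n\overline{A_n}^{\wap}$ is $(L,R)$-fixed.
\end{proposition}

\begin{proof}
Consider the pairs $(L',R')$, with $L'\subseteq L$ and $R'\subseteq R$, for which there is such a sequence with all points of $Z$ being $(L',R')$-fixed. The trivial pair is one of them. Choose one with $\dim L'+\dim R'$ maximal, together with its sequence $(A_n)$. We shall show that $p$ contains an $(L',R')$-bounded set. Then $\dim R'=\dim L'=\dim L=\dim R$, so that $(L',R')=(L,R)$, as required.

We are free to shrink the sets $A_n$ within $p$. Maximality will be used in the following form.
\begin{quote}
$(\ast)$ If $\fj$ is an ideal of $\fg$ with $\fl'\subseteq\fj\subseteq\fl$, and $\exp\fj$ fixes every point of $Z$ on the left, then $\fj=\fl'$.
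\end{quote}
Indeed, the closed subgroup generated by $\exp\fj$ could otherwise replace $L'$. For $x\in Z$, fix a net $t_i\to x$ in $G$ which is eventually in each $A_n$. Since $L'$ is normal in $G_0$, the point $gx$ is $(L',R')$-fixed for every $g\in G_0$.

\medskip
\emph{Step 1: $tR't^{-1}=L'$ for $p$-almost all $t$.} For $t\in A_0$, the ideal $\fj_t=\fl'+\Ad(t)\fr'$ is contained in $\fl$. Let $\fj$ be the limit of $\fj_t$ along $p$, in the compact metric space of linear subspaces of $\fg$. It is an ideal between $\fl'$ and $\fl$, and $\dim\fj=\dim\fj_t$ for $p$-almost all $t$. Shrink $A_n$ so that $\fj_t$ is within $1/n$ of $\fj$ for $t\in A_n$.

Let $x\in Z$ and $X\in\fj$, and choose $X_i\in\fj_{t_i}$ with $X_i\to X$. As $\exp X_i\in L't_iR't_i^{-1}$, we have
\[(\exp X)t_i\in u_iL't_iR',\quad\text{where}\quad u_i=\exp(X)\exp(-X_i)\to e.\]
Lemma \ref{average}(ii) gives $(\exp X)x=x$. By $(\ast)$, $\fj=\fl'$, and so $\Ad(t)\fr'\subseteq\fl'$ for $p$-almost all $t$. The symmetric argument gives $\Ad(t^{-1})\fl'\subseteq\fr'$ for $p$-almost all $t$. We may now assume that $tR't^{-1}=L'$ for all $t\in A_1$.

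\medskip
\emph{Step 2: boundedness.} For $t\in A_1$, let $\alpha_t\colon\fg/\fr'\to\fg/\fl'$ be the Lie algebra isomorphism induced by $\Ad(t)$. Suppose that $\|\alpha_t\|\to\infty$ along $p$. Choose $Y_t$ with $\|\alpha_tY_t\|=1$ and $Y_t\to0$ along $p$, and let $X\ne0$ be the limit of $\alpha_tY_t$ along $p$. The operators $\ad(\alpha_tY_t)$ and $\ad Y_t$ are similar, so $\ad X$ is nilpotent on $\fg/\fl'$. Since $A_0$ is $(L,R)$-bounded, $X\in\fl/\fl'$. Shrink $A_n$ so that $\|Y_t\|<1/n$ and $\|\alpha_tY_t-X\|<1/n$ for $t\in A_n$.

Let $x\in Z$. Lift $X$, $\alpha_{t_i}Y_{t_i}$ and $Y_{t_i}$ to elements $\tilde X$, $\tilde X_i\to\tilde X$ and $\tilde Y_i\to0$ of $\fg$. For $s\in\R$ we have $(\exp s\tilde X_i)t_i\in L't_i\exp s\tilde Y_i$. As in Step 1, Lemma \ref{average}(ii) gives $(\exp s\tilde X)x=x$.

For $f\in\wap(G)$ with $\|f\|\le1$, put
\[\ell_f(g)=\sup_{b\in G_0}|f(bgx)-f(bx)|\qquad(g\in G_0).\]
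The function $b\mapsto f(bx)$ is in $\wap(G)\subseteq\uc(G)$, so $\ell_f$ is continuous. It is also symmetric and subadditive, and it depends only on $gL'$. The common zero set of the functions $\ell_f$ is the stabilizer of $x$. By second countability, this stabilizer is the zero set of a single sum $\ell=\sum_n2^{-n}\ell_{f_n}$.

By Lemma \ref{mautner}, the Lie algebra of the stabilizer of $x$ in $G_0/L'$ contains the ideal generated by $X$. This ideal is non-zero, lies in $\fl/\fl'$ and does not depend on $x\in Z$, which contradicts $(\ast)$. So $\|\alpha_t\|$ is bounded on a member of $p$. By symmetry, so is $\|\alpha_t^{-1}\|$.
\end{proof}

Our last lemma turns approximate interpolation into exact interpolation.

\begin{lemma}\label{groth}
Let $T$ be a set. For each $n$, let $A_n\subseteq T$ and let $\A_n$ be a unital $C^*$-subalgebra of $\ell_\infty(A_n)$. If the distance from $c|_{A_n}$ to $\A_n$ tends to $0$ for every $c\in\ell_\infty(T)$, then $\A_n=\ell_\infty(A_n)$ for some $n$.
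\end{lemma}

\begin{proof}
Otherwise, by the Stone--Weierstrass theorem, there are for each $n$ distinct points $p_n,p_n'\in\beta A_n\subseteq\beta T$ which $\A_n$ does not separate. The measures $\mu_n=\delta_{p_n}-\delta_{p_n'}$ then tend to $0$ weak$^*$ in $\ell_\infty(T)^*$. By Grothendieck's theorem \cite{Gr}, weak$^*$ null sequences in $\ell_\infty(T)^*$ are weakly null. The $\mu_n$ lie in the closed subspace $\ell_1(\beta T)$, so $\|\mu_n\|\to0$ by Schur's theorem. But $\|\mu_n\|=2$.
\end{proof}

\begin{theorem}\label{main3}
Let $G$ be a metrizable locally compact pro-Lie group and let $T\subseteq G$. The following statements are equivalent.
\begin{enumerate}
\item $T$ is a $\wap(G)$-interpolation set.
\item There are a finite partition $T=T_1\cup\dots\cup T_k$, closed subgroups $N_1,\dots,N_k$ with open normalizers, and a neighbourhood $U$, such that each $T_i$ is elementary modulo $N_i$ and
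\[UN_iT_i\cap T_j=\emptyset\quad\text{whenever}\quad i<j.\]
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Longrightarrow$ (i). Let $H_i$ be the normalizer of $N_i$. By Theorem \ref{main2}, the image of $T_i$ in $H_i/N_i$ is an approximable $\wap(H_i/N_i)$-interpolation set. By Lemma \ref{subquotient} and a right translation, every bounded function on $T_i$ then extends to a function in $\wap(G)$ that vanishes off $UN_iT_i$. Such an extension vanishes on $T_j$ for $j>i$. Given $f\in\ell_\infty(T)$, choose extensions $F_k,F_{k-1},\dots,F_1$ of this kind in turn, with $F_i=f-\sum_{j>i}F_j$ on $T_i$. Their sum extends $f$.

\medskip
(i) $\Longrightarrow$ (ii). We first reduce to Lie groups. Choose compact normal subgroups $K_n$ with Lie quotients, lying in the members of a decreasing neighbourhood base. Each $f\in\wap(G)$ is the uniform limit of its averages over the groups $K_n$. Apply Lemma \ref{groth} with $A_n=T$ and with $\A_n$ the algebra of restrictions of $K_n$-invariant functions in $\wap(G)$. For some $n$, we find that $T$ maps injectively onto a $\wap(G/K_n)$-interpolation set. Statement (ii) pulls back from $G/K_n$ to $G$, so we may assume that $G$ is a Lie group.

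Call a finite sequence $(E_1,N_1),\dots,(E_k,N_k)$ \emph{triangular} if each $E_i\subseteq T$ is elementary modulo $N_i$ and, for some neighbourhood $U$,
\[T\cap UN_iE_i\subseteq E_1\cup\dots\cup E_i\qquad(1\le i\le k).\]
Call a subset of $T$ \emph{covered} if it lies in $E_1\cup\dots\cup E_k$ for some triangular sequence. Triangular sequences can be concatenated, so the covered sets form an ideal. If $T$ is covered, then (ii) holds with $T_i=E_i\setminus\bigcup_{j<i}E_j$.

Suppose that $T$ is not covered. Then there are ultrafilters on $T$ that contain no covered set; call them \emph{bad}. Choose a bad ultrafilter $p$ and a pair $(L,R)$ such that $p$ contains an $(L,R)$-bounded set, with $\dim L$ minimal among all such choices. Proposition \ref{local} then applies to every bad ultrafilter containing an $(L,R)$-bounded set. In particular, the limit in $G^\wap$ of any such ultrafilter is $(L,R)$-fixed.

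\medskip
\emph{Step 1: $p$ contains a set which is elementary modulo $L$.} Let $A_n\subseteq T$ be $(L,R)$-bounded members of $p$ as in Proposition \ref{local}. Extend a given $c\in\ell_\infty(T)$ to $f\in\wap(G)$. The function $f-f^\natural$ vanishes on $\bigcap_n\overline{A_n}^{\wap}$, so by compactness $\sup_{A_n}|c-f^\natural|\to0$. By Lemma \ref{groth}, there is a set $B=A_n$ on which every bounded function is the restriction of an $(L,R)$-invariant function in $\wap(G)$.

The normalizer $H$ of $L$ contains $G_0$, so it is open. Fix $a\in B$. Then $B\subseteq Ha$, and by Lemma \ref{subquotient} the map $q(t)=ta^{-1}L$ sends $B$ injectively onto a $\wap(H/L)$-interpolation set. The operators $\Ad(ta^{-1})$, $t\in B$, and their inverses are uniformly bounded on $\fg/\fl$, so $q(B)$ is biequicontinuous. By Theorem \ref{main2}, $B$ is elementary modulo $L$. In particular, there is a compact neighbourhood $U_0\subseteq G_0$ with $U_0Lt\cap B=\{t\}$ for all $t\in B$.

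\medskip
\emph{Step 2: a second bad ultrafilter.} For $A\in p$ with $A\subseteq B$, and for a neighbourhood $U\subseteq U_0$, put
\[D(A,U)=(T\cap ULA)\setminus B,\qquad\text{so that}\qquad T\cap ULA=A\cup D(A,U).\]
If $D(A,U)$ were covered by a triangular sequence, we could append $(A,L)$ to it, and $A$ would be covered. So no $D(A,U)$ is covered. These sets are directed downwards, hence they all belong to some bad ultrafilter $p'$.

The set $U_0LB$ is $(L,R)$-bounded, because $U_0\subseteq G_0$ is compact and $L$ acts trivially on $\fg/\fl$. So the limits $x$ and $x'$ of $p$ and $p'$ in $G^\wap$ are both $(L,R)$-fixed.

Let $f\in\wap(G)$ and $\epsilon>0$. The function $f^\natural$ is in $\luc(G)$ and is left $L$-invariant. Hence, for suitable $A$ and $U$, it stays within $\epsilon$ of $f^\natural(x)$ on $ULA$. As $T\cap ULA\in p'$, we conclude that
\[f(x')=f^\natural(x')=f^\natural(x)=f(x).\]
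But $B\in p$ and $T\setminus B\in p'$, so this is false for any $f\in\wap(G)$ that extends the characteristic function of $B$ in $T$. This contradiction shows that $T$ is covered.
\end{proof}

In particular, a metrizable pro-Lie group can contain an infinite $\wap$-interpolation set only if one of its subquotients $H/N$, with $H$ open, is an $E$-group.

\section{Examples and Remarks}

We first show that the set $T$ in Theorem \ref{main1} may lie entirely outside the scope of \cite[Theorem 4.16]{FG}.

\begin{example}
\emph{There is an infinite approximable $\wap(G)$-interpolation set that contains no $E$-set.}

Let $P$ be the group of sequences in $\Q_2$ with almost all terms in $\Z_2$, where $U=\Z_2^\N$ is compact and open. Let $G=P\rtimes\bigoplus_\N\Z$, where the $n$th generator $t_n$ multiplies the $n$th coordinate by $2$. The set $T=\{t_n:n\in\N\}$ is right $U$-uniformly discrete. It is equicontinuous, since each $t_n$ conjugates every subgroup $\prod_j2^{k_j}\Z_2$ into itself.

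Let $g\notin U$. If $gUt_n$ meets $Ut_{n'}$, then $n\ne n'$, and the image of $g$ in $\bigoplus_\N\Z$ determines $n$ and $n'$. If $Ut_ng$ meets $Ut_{n'}$, then either the same is true, or $g\in t_n^{-1}Ut_n$; and the latter holds for at most one $n$. So $UT$ is a $t$-set, and $T$ is approximable by Theorem \ref{main1}. However, the unit vectors $u_n\in U$ tend to $e$, while $t_n^{-1}u_nt_n\notin U$.
\end{example}

The next two examples show that both hypotheses of Theorem \ref{main2} are needed. The first also answers \cite[Question 2]{FG} in the negative for general metrizable groups.

\begin{example}
\emph{The $ax+b$ group has non-approximable $\wap$-interpolation sets, even equicontinuous ones.}

Let $G=\R^2$ with $(b,s)(b',s')=(b+e^sb',s+s')$, and let $T^\pm=\{(0,\pm2^n):n\in\N\}$. Since $[-1,1]+\{2^n:n\in\N\}$ is a $t$-set in $\R$, both sets are elementary modulo $N=\R\times\{0\}$. So both are $\wap(G)$-interpolation sets. We have
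\[(0,r)(b,s)(0,-r)=(e^rb,s).\]
Thus $T^+$ is not equicontinuous, while $T^-$ is. For any neighbourhood $V$ and any $g\in N$, the same formula gives $(0,-2^n)g\in VT^-$ for all large $n$. So $VT^-$ is not left translation-compact. By Theorem \ref{main1}, neither set is approximable.
\end{example}

\begin{example}
\emph{There is an Abelian group with $\chi(G)=\cc$ and a uniformly discrete $\wap(G)$-interpolation set which is not approximable.}

Let $K=(\Z/2\Z)^{\mathscr P(\Z)}$ and $a_n=(1_A(n))_{A\subseteq\Z}\in K$. In $G=K\times\Z$, put $T=\{(a_n,n):n\in\Z\}$. The closure of $\{a_n:n\in\Z\}$ in $K$ is $\beta\Z$. By Tietze's theorem, $T$ is even an interpolation set for the almost periodic functions. But $(K\times\{0\})T=G$ is not translation-compact, so $T$ is not approximable.
\end{example}

\begin{example}\label{td}
\emph{Theorem \ref{main3} fails for some metrizable totally disconnected group.}

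Let $F$ be the alternating group of degree $5$, let $C$ be a subgroup of order $5$, and take $\tau\in F$ with $\tau C\tau^{-1}\ne C$. Then $C$ and $\tau C\tau^{-1}$ generate $F$. Let $G$ be the group of sequences in $F$ with almost all terms in $C$, where $U=C^\N$ is compact and open. Denote by $F_n$, $C_n$ and $t_n$ the copies of $F$, $C$ and $\tau$ in the $n$th coordinate, and put $T=\{t_n:n\in\N\}$.

Each element $x$ of $UTU$ has exactly one coordinate outside $C$. If $g\notin U$ and $gx$ or $xg$ is also in $UTU$, then that coordinate is one of the finitely many at which $g$ is outside $C$. So $UTU$ is a $t$-set. By Lemma \ref{known}(i), $\sum_nc_n1_{Ut_nU}\in\wap(G)$ for every bounded sequence $(c_n)$. Hence $T$ is a $\wap(G)$-interpolation set.

Suppose that an infinite set $A\subseteq T$ is elementary modulo $N$, with normalizer $H$. Changing $a$ within $Ha$ affects neither the injectivity of $q$ nor the equicontinuity of $q(A)$, so we may take $a\in A$. For all large $n$ with $t_n\in A$, the open group $H$ contains $C_n$ and $h_n=t_na^{-1}$, and hence it contains $F_n$. As $F_n$ is simple, $N\cap F_n$ is $F_n$ or $\{e\}$.

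In the first case $q(t_n)=a^{-1}N$, which can happen for at most one $n$. In the second case $N$ centralizes $F_n$, so all its elements have trivial $n$th coordinate. Take $u\in C\setminus\{e\}$, with copies $u_n\in C_n$. Then $u_n\to e$, but $h_nu_nh_n^{-1}\notin UN$. So $q(A)$ is not equicontinuous, a contradiction.
\end{example}

We turn to Question 1 of \cite{FG}, on the Fourier--Stieltjes algebra $B(G)$ and its uniform closure $\B(G)$. It asks whether $\B(G)$-interpolation sets are $B(G)$-interpolation sets (that is, Sidon sets), and whether they are approximable.

The first part follows from a theorem of Bade and Curtis \cite{BC}, which implies that a uniformly dense Banach subalgebra of $C(\Omega)$ equals $C(\Omega)$ when $\Omega$ is a compact $F$-space. If $T$ is a $\B(G)$-interpolation set, this applies to $B(G)|_T\subseteq C(\beta T)$ with its quotient norm.

The second part has a negative answer. Pisier \cite{P}, who proved a union theorem for completely Sidon sets, notes that no analogue of Drury's theorem was known for Sidon sets in non-Abelian discrete groups. The estimate below is the basic one for quasirandom groups \cite{Go}.

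\begin{theorem}
There are a countable, locally finite discrete group $G$ and two $B(G)$-interpolation sets $T$ and $T'$ such that $T\cup T'$ is not a $\B(G)$-interpolation set and $T$ is not an approximable $\B(G)$-interpolation set.
\end{theorem}

\begin{proof}
For each prime $p\ge5$, let $\Gamma_p=SL(2,\Z/p\Z)$ and fix $u_p\in\Gamma_p\setminus\{e\}$. By a theorem of Frobenius, the non-trivial irreducible representations of $\Gamma_p$ have dimension at least $(p-1)/2$. Let $D_p$ be the vector space over $\Z/2\Z$ with basis $\{d_\gamma:\gamma\in\Gamma_p\}$. In $G=\bigoplus_p(\Gamma_p\times D_p)$, consider the disjoint sets
\[T=\bigcup_p\{(\gamma,d_\gamma):\gamma\in\Gamma_p\}\quad\text{and}\quad T'=\bigcup_p\{(\gamma u_p,d_\gamma):\gamma\in\Gamma_p\}.\]
Every $\pm1$-valued function on $T$, or on $T'$, is the restriction of a character of $G$. Every function with values in $[-1,1]$ is a sum $\sum_{k\ge1}2^{-k}\epsilon_k$ of $\pm1$-valued functions $\epsilon_k$. So $T$ and $T'$ are $B(G)$-interpolation sets.

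Put
\[\mu_p=\frac1{|\Gamma_p|}\sum_{\gamma\in\Gamma_p}\bigl(\delta_{(\gamma,d_\gamma)}-\delta_{(\gamma u_p,d_\gamma)}\bigr).\]
An irreducible representation $\pi\otimes\psi$ of $\Gamma_p\times D_p$ sends $\mu_p$ to
\[\Bigl(\frac1{|\Gamma_p|}\sum_{\gamma\in\Gamma_p}\psi(d_\gamma)\pi(\gamma)\Bigr)\bigl(1-\pi(u_p)\bigr).\]
This is $0$ if $\pi$ is trivial. By Plancherel's formula on $\Gamma_p$, the first factor always has Hilbert--Schmidt norm at most $(\dim\pi)^{-1/2}$. Hence $\mu_p$ has norm at most $2\sqrt{2/(p-1)}$ in every unitary representation of $G$.

It follows that $\langle f,\mu_p\rangle\to0$ for all $f\in B(G)$. As $\|\mu_p\|_1=2$, the same holds for all $f\in\B(G)$. So no function in $\B(G)$ equals $1$ on $T$ and $0$ on $T'$, which proves both assertions.
\end{proof}

Theorem \ref{main1} describes the approximable sets in every locally compact group. By Example \ref{td}, a description of the remaining ones beyond pro-Lie groups must take a different form from Theorem \ref{main3}.

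\begin{question}
Which subsets of a metrizable totally disconnected locally compact group are $\wap$-interpolation sets?
\end{question}

\end{document}
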